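\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\peb}{peb}
\DeclareMathOperator{\dom}{dom}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Optimal exponents for monotone switching networks for directed connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be an acyclic graph on $n$ vertices in which $t$ is at distance more than $2^{z-1}$ from $s$ and every vertex is within distance $2^{z-2}$ of at most $m$ others. Potechin proved a lower bound with main term $(n/m)^{z/4}$ on the size of sound monotone switching networks accepting all permutations of $G$. We raise the exponent from $z/4$ to $z$, which is optimal. The same method shows that the smallest monotone switching networks and formulas for directed connectivity have size $n^{(1/2+o(1))\lg n}$, and it extends to input graphs with cycles.
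\end{abstract}

\section{Introduction}\label{intro}

The question of whether $L=NL$ is the question of whether one can decide in logarithmic space if a directed graph has a path from $s$ to $t$. Savitch's algorithm \cite{savitch} uses space $O(\log^2 n)$, and in monotone models this order of magnitude cannot be improved. Karchmer and Wigderson \cite{kw} proved this for circuit depth. Potechin \cite{potechin} proved it for switching networks, where the logarithm of the size plays the role of space. His method was extended to other problems in \cite{chan,averagecase}.

The hard inputs in \cite{potechin} consist of one path and many isolated vertices, and such inputs are easy for non-monotone algorithms. Potechin \cite{improved} therefore asked how hard an arbitrary given graph $G$ is. He proved a lower bound for every acyclic graph with small neighborhoods, and left open the cases of general acyclic graphs and of graphs with cycles. Brakensiek and Potechin \cite{trees} studied the case of trees.

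In this paper we find the correct exponent for the class of graphs treated in \cite{improved}. We also find the leading constant in the monotone space complexity of directed connectivity, and we prove a lower bound for graphs with cycles. No knowledge of the earlier proofs is needed. The outside results used in our lower bounds are the robust sunflower lemma and the lopsided local lemma.

\subsection{Definitions}

Input graphs are directed and have vertex set $V(G)=N\cup\{s,t\}$, where $|N|=n$. The model and the measure $m(G)$ are those of \cite{potechin,improved}.

\begin{definition}
A monotone switching network is an undirected multigraph $G'$ with two distinguished vertices $s',t'$, each edge of which is labeled by a possible edge $a\to b$ of the input graph. It accepts $G$ if some path from $s'$ to $t'$ has all its labels in $E(G)$. It is sound if every graph it accepts has a path from $s$ to $t$. Its size is $|V(G')|-2$.
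\end{definition}

\begin{definition}
Let $G$ have a path from $s$ to $t$. Then $m(G)$ is the least size of a sound monotone switching network accepting $\sigma(G)$ for every permutation $\sigma$ of $N$. We write $m_{1/2}(G)$ for the least size needed to accept $\sigma(G)$ for at least half of the permutations. Thus $m(G)\ge m_{1/2}(G)$.
\end{definition}

\begin{definition}
Let $\dist(u,v)$ be the length of a shortest directed path from $u$ to $v$, and let $\sep(u,v)=\min\{\dist(u,v),\dist(v,u)\}$. The ball of radius $r$ about $v$ is the set of vertices $u\ne v$ with $\sep(u,v)\le r$. We call $G$ $(z,m)$-sparse if it is acyclic, $2^{z-1}<\dist(s,t)<\infty$, and every ball of radius $2^{z-2}$ has at most $m$ vertices.
\end{definition}

\begin{definition}
In the reversible pebble game \cite{bennett} from $u$ to $v$, the vertex $u$ always carries a pebble. If $a$ carries a pebble, $a\to b\in E(G)$ and $b\ne u$, a move may add or remove a pebble on $b$. The game is won when $v$ is pebbled. We write $\peb(u,v)$ for the least $k$ such that it can be won with at most $k$ pebbles outside $\{u,v\}$ at any time.
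\end{definition}

\begin{definition}
A partial cut is a function $\alpha$ from a subset $\dom\alpha\subseteq N$ to $\{0,1\}$. Its size is $|\alpha|=|\dom\alpha|$, and it is a cut if $\dom\alpha=N$. We always set $\alpha(s)=1$ and $\alpha(t)=0$. We say that $\alpha$ satisfies $a\to b$ if $\alpha(a)=0$ or $\alpha(b)=1$.
\end{definition}

A network is sound exactly when no cut satisfies all the labels on a path from $s'$ to $t'$.

\subsection{Notation and conventions}

Primed letters refer to the network. We write $\alpha\subseteq\beta$ when $\beta$ extends $\alpha$, and $A+v$ and $A-v$ for adding and deleting an element. Random cuts and permutations are uniform. Logarithms $\lg$ are to base $2$. The letter $c$ and the constants in $O(\cdot)$ are absolute unless we say otherwise.

We put $S=|V(G')|$. A sound network accepting a graph without the edge $s\to t$ has size at least $1$, hence at least $S/3$, so it is enough to bound $S$ from below. An edge which enters $s$ or leaves $t$ is called idle. Every partial cut satisfies the idle edges. In the proofs we ignore them when speaking of paths, distances and pebbling, which preserves all our hypotheses.

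\subsection{Technical comparison with previous work}

The main lower bound of \cite{improved} is as follows.

\begin{theorem}[Potechin]\label{old}
If $G$ is $(z,m)$-sparse and $m\le n/(2000z^4)$, then
\[
m(G)\ge\frac{(9mn)^{1/4}}{20|E(G)|(z+1)\sqrt{2^zz!}}\left(\frac{n}{9m}\right)^{z/4}.
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $z\ge2$ and $m\le n/3$.
\begin{enumerate}
\item Every $(z,m)$-sparse graph $G$ has
\[
m(G)\ge m_{1/2}(G)\ge\left(\frac{n/m}{c\,z^3\lg^2(n/m)}\right)^{z}.
\]
\item If in addition the balls of radius $2^{z-1}$ about $s$ and about $t$ have at most $m$ vertices each, then
\[
m(G)\ge m\left(\frac{n/m}{c\,z^5\lg^4 n}\right)^{z}.
\]
\item If $m\ge2^z$, some graph satisfying the hypotheses of both statements has $m_{1/2}(G)=O((n/m)^z)$ and $m(G)=O(m(n/m)^z\lg n)$, where these two constants depend only on $z$.
\end{enumerate}
\end{theorem}

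For fixed $z$, both lower bounds are therefore optimal up to logarithmic factors, whatever the relation between $m$ and $n$. The least admissible $m$ is at most $|E(G)|$, and for this $m$ the bound of Theorem \ref{old} is at most $(n/m)^{(z+1)/4}/\sqrt{z!}$. So statement 1 is stronger throughout the range of Theorem \ref{old}, once $n/m$ exceeds an absolute constant.

When $z$ is large it is better to treat each scale separately. Put
\[
r_1=1,\qquad r_i=2^{i-2}\quad(i\ge2),\qquad\text{so that}\qquad r_1+\dots+r_k=r_{k+1}=2^{k-1}.
\]

\begin{theorem}\label{profile}
Let $z\ge1$ and let $G$ be acyclic with $2^{z-1}<\dist(s,t)<\infty$. Suppose that every ball of radius $r_i$ has at most $m_i$ vertices, for $1\le i\le z$, and that $B=\prod_{i=1}^z(n/m_i)\ge2$. Then $m_{1/2}(G)\ge B/(c\lg B)^{6z}$.
\end{theorem}

\begin{corollary}\label{stconn}
Let $n\ge16$ and $2\le l\le n+1$. Consider the problem of accepting every graph with a path of length at most $l$ from $s$ to $t$ and rejecting every graph with no path from $s$ to $t$. Its monotone depth (with fan-in two), and the logarithms of its monotone formula size and its monotone switching network size, are all
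\[
\lg l\,\lg n-\tfrac12\lg^2 l+O(\lg n+\lg l\,\lg\lg n).
\]
For directed connectivity itself they are $\frac12\lg^2n+O(\lg n\,\lg\lg n)$.
\end{corollary}

The upper bound here is due to Volkov \cite{volkov}, with error term $o(\lg^2n)$. Our contribution is the matching lower bound. For directed connectivity, the lower bound of \cite{potechin} has the constant $\frac1{16}$ in place of $\frac12$, or $\frac14$ for the restricted class of certain-knowledge networks. The rank method \cite{rprc,pr,gadgets} gives bounds of the form $n^{\Omega(\lg n)}$ even for monotone span programs. For a path of fixed length $l$ with isolated vertices it can be tuned to give the exponent $\lg l-O(1)$, so we claim no novelty for that special case. We know of no earlier proof of the constant $\frac12$, and of no earlier improvement of Theorem \ref{old}.

Acyclicity cannot be dropped from Theorem \ref{main}. To see this, take a network with vertices $V(G)$, and join each pair $a,b$ by a path of two new edges labeled $a\to b$ and $b\to a$. This sound network has size $O(n^2)$ and accepts every path whose edges are present in both directions. For general graphs we replace distance by pebbling.

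\begin{theorem}\label{cyclic}
Let $G$ be any directed graph and let $1\le z\le\peb(s,t)<\infty$. Suppose that for each $v$ at most $m\le n/2$ other vertices $u$ have $\min\{\peb(u,v),\peb(v,u)\}\le2z$. Then
\[
m_{1/2}(G)\ge\left(\frac{n/m}{c^z\lg^2(n/m)}\right)^z.
\]
\end{theorem}

The network whose vertices are pebble positions gives $m(G)\le n^{\peb(s,t)}$ \cite{improved}. So if $z=\peb(s,t)$ is fixed and $m=n^{o(1)}$, then $m(G)=n^{z-o(1)}$.

Like Potechin, we attach a function to each vertex of the network and look for a linear functional which separates $s'$ from $t'$ but is hard to change along an accepting path. He controls the change by a second moment estimate, and this loses a square root twice. One loss comes from knowing only the norms of the functions. The other comes from sets of $z$ vertices which consist of $z/2$ nearby pairs.

We first replace the functions by approximations with very few nonzero coefficients, using a closure operation in the tradition of \cite{razborov,alonboppana,rossman,ckr}. Our functional is then exactly constant along accepting paths, unless one of these few coefficients belongs to a set of vertices containing a forest of $z$ nearby pairs. No norms are needed. The functional is a relative of the pebbling invariants of \cite{potechin,improved} and of the Nullstellensatz designs of \cite{gadgets}.

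\section{Lower bounds}\label{lower}

Subsections \ref{closure} and \ref{sparse} construct the approximations, and Subsection \ref{invariant} constructs the functional. Subsection \ref{together} combines them. The last two subsections deal with the extra factor of $m$ and with cycles.

\subsection{Approximating a switching network}\label{closure}

Fix a sound network $G'$ and an integer $D\ge2$. Let $F$ be a monotone function from the partial cuts of size at most $D$ to $\{0,1\}$. A \emph{completion} of $\gamma$ is a partial cut $\tau$, with domain disjoint from that of $\gamma$, which is minimal subject to $F(\gamma\cup\tau)=1$. A \emph{term} of $F$ is a completion of the empty partial cut.

\begin{definition}
A system assigns such a function $F_{v'}$ to each $v'\in V(G')$. A cut $C$ is safe for the system if, whenever $C$ extends a term of $F_{v'}$, there is a path from $s'$ to $v'$ whose labels are satisfied by $C$. The system is $K$-closed if the following hold.
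\begin{enumerate}
\item[(C1)] If $\alpha$ satisfies the label of an edge $u'v'$, then $F_{u'}(\alpha)=F_{v'}(\alpha)$.
\item[(C2)] If $\dom\gamma\subseteq V$, $|V|\le D$, and $F_{v'}(\alpha)=1$ for all $\alpha\supseteq\gamma$ with domain $V$, then $F_{v'}(\gamma)=1$.
\item[(C3)] For each $F_{v'}$, every $\gamma$ has at most $K^i$ completions of size $i$.
\end{enumerate}
A $K$-approximator is a $K$-closed system with $F_{s'}\equiv1$ and $F_{t'}\equiv0$.
\end{definition}

We use the robust sunflower lemma of \cite{alwz,rao}, in the form of \cite[Theorem 1.3]{ckr}.

\begin{theorem}\label{sunflower}
There is a constant $c_0$ with the following property. Let $i\ge1$ and $0<\epsilon\le\frac12$. Every family of at least $(c_0\lg(i/\epsilon))^i$ sets of size $i$ has a subfamily of at least two sets, with intersection $Y$, such that for a uniformly random subset $W$ of the ground set, $W\cup Y$ contains a member of the subfamily with probability more than $1-\epsilon$.
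\end{theorem}

\begin{corollary}\label{cutsunflower}
Let $1\le i\le D$ and $K\ge2c_0\lg(2D/\epsilon)$. In any list of more than $K^i$ distinct partial cuts of size $i$, there is a member $\alpha$ and a partial cut $\kappa\subsetneq\alpha$ such that a random cut extending $\kappa$ extends a member listed before $\alpha$ with probability at least $1-\epsilon$.
\end{corollary}

\begin{proof}
By averaging, some cut $C_0$ extends more than $(K/2)^i$ members. Apply Theorem \ref{sunflower} to their domains, with $\epsilon/2$. Let $\kappa=C_0|_Y$, let $\alpha$ be the last member of the subfamily, and choose $v\in\dom\alpha\setminus Y$. For a random cut extending $\kappa$, consider the event that it extends no other member of the subfamily. This event is preserved if we make the cut disagree with $C_0$ at $v$, and then the cut does not extend $\alpha$ either. So the event has probability at most $2\cdot\epsilon/2$.
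\end{proof}

\begin{lemma}\label{close}
Let $0<\eta\le\frac12$ and $K=c_1(\lg(S/\eta)+D\lg(2D))$, for a sufficiently large constant $c_1$. Every system lies pointwise below a $K$-closed system whose fraction of unsafe cuts is larger by at most $\eta$.
\end{lemma}

\begin{proof}
Put $\epsilon=\eta/(2SK^D)$. Since $K/D\ge c_1$, we have $D\lg K\le D\lg D+K(\lg c_1)/c_1$. Hence $\lg(2D/\epsilon)\le(3+\lg c_1)K/c_1$, and Corollary \ref{cutsunflower} applies if $c_1$ is large.

Call a pair $(v',\alpha)$ eligible if $F_{v'}(\alpha)=0$ and one of the following holds.
\begin{enumerate}
\item[(a)] Some edge $u'v'$ has a label satisfied by $\alpha$, and $F_{u'}(\alpha)=1$.
\item[(b)] A random cut extending $\alpha$ extends a term of $F_{v'}$ with probability at least $1-\epsilon$.
\end{enumerate}
As long as there is an eligible pair, choose one with $|\alpha|$ least, and set $F_{v'}=1$ on $\alpha$ and its extensions.

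For each $v'$ we choose at most $K^i$ partial cuts of size $i$. Otherwise, list them in the order chosen and take $\alpha$ and $\kappa$ from Corollary \ref{cutsunflower}. The pair $(v',\kappa)$ was eligible when $(v',\alpha)$ was chosen, which contradicts the minimality of $|\alpha|$. So there are at most $2SK^D$ steps. A step of type (a) keeps safe cuts safe. A step of type (b) can spoil only those cuts which extend $\alpha$ but no previous term of $F_{v'}$, and their fraction is at most $\epsilon$. The total loss is at most $\eta$.

At the end no pair is eligible, which gives (C1) and (C2). If $\gamma$ had more than $K^i$ completions of size $i$, Corollary \ref{cutsunflower} would give a proper part $\kappa$ of one of them such that $\gamma\cup\kappa$ satisfies (b). Then $F_{v'}(\gamma\cup\kappa)=1$, contrary to the minimality of completions. This proves (C3).
\end{proof}

\begin{corollary}\label{approximator}
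$G'$ has a $K$-approximator with $K=O(\lg S+D\lg(2D))$.
\end{corollary}

\begin{proof}
Start with $F_{s'}\equiv1$ and all other functions $0$, so that every cut is safe. Apply Lemma \ref{close} with $\eta=2^{-D-1}$. By soundness, every cut extending a term of $F_{t'}$ is unsafe. A term is extended by at least a $2^{-D}$ fraction of the cuts, so $F_{t'}$ has no terms.
\end{proof}

\subsection{Approximators have few coefficients}\label{sparse}

For a real function $F$ on the partial cuts of size at most $D$, define
\[
\hat F(\beta)=\sum_{\alpha\subseteq\beta}(-1)^{|\beta|-|\alpha|}F(\alpha),\qquad\text{so that}\qquad F(\alpha)=\sum_{\beta\subseteq\alpha}\hat F(\beta).
\]
These are M\"obius coefficients, not the Fourier coefficients of \cite{improved}. We count them by a recursion like the one behind the canonical decision trees in switching lemmas.

\begin{lemma}\label{coefficients}
If $F$ satisfies (C3), then at most $(4K)^j$ partial cuts $\beta$ of size $j$ have $\hat F(\beta)\ne0$. Every vertex in the domain of such a $\beta$ occurs in a term of $F$.
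\end{lemma}

\begin{proof}
For $\beta,\gamma$ with disjoint domains and $|\beta|+|\gamma|\le D$, put $\hat F_\gamma(\beta)=\sum_{\alpha\subseteq\beta}(-1)^{|\beta|-|\alpha|}F(\gamma\cup\alpha)$. We prove the bound for every $\hat F_\gamma$ by induction on $j$. The case $j=0$ is clear.

If $j\ge1$ and $\hat F_\gamma(\beta)\ne0$, then $F(\gamma)=0$ and $F(\gamma\cup\beta)=1$. So $\beta$ contains a completion $\tau$ of $\gamma$, of some size $i\ge1$. Since
\[
\hat F_\gamma(\beta)=\sum_{\kappa\subseteq\tau}(-1)^{i-|\kappa|}\hat F_{\gamma\cup\kappa}(\beta\setminus\tau),
\]
one of the summands is nonzero. Choosing $\tau$, then $\kappa$, then $\beta\setminus\tau$, we get at most $\sum_{i=1}^jK^i2^i(4K)^{j-i}\le(4K)^j$ possibilities. Finally, $F$ does not depend on a vertex $v$ which occurs in no term, so $\hat F(\beta)=0$ if $v\in\dom\beta$.
\end{proof}

\begin{definition}
The support $\cV$ of an approximator is the family of sets $\dom\beta$ such that $\hat F_{v'}(\beta)\ne0$ for some $v'$.
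\end{definition}

Thus $\cV$ has at most $S(4K)^j$ members of size $j$, and at most $2S(4K)^D$ members in all.

\subsection{An invariant for acyclic input graphs}\label{invariant}

Let $G$ be acyclic with $\dist(s,t)>2^{z-1}$, and put $R=r_z$. Two vertices are \emph{near} if their separation is at most $R$. For $v\in U\subseteq V(G)$, let $d_U(v)=\min_{u\in U-v}\dist(u,v)$.

\begin{definition}
A set $U\subseteq V(G)$ is critical if it contains distinct vertices $v_1,\dots,v_z$ with $d_U(v_i)\le r_i$ for all $i$. A set $V\subseteq N$ is bad if both of the following hold.
\begin{enumerate}
\item Every vertex of $V$ is near some other vertex of $V\cup\{s,t\}$.
\item Either $V\cup\{s,t\}$ is critical or $|V|\ge D-1$.
\end{enumerate}
\end{definition}

Subsets of a noncritical set are noncritical. The aim of this subsection is the following result.

\begin{theorem}\label{reject}
If $G'$ has an approximator whose support contains no bad set, then $G'$ rejects $G$.
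\end{theorem}

Fix an ordering of $V(G)$. Given $U$, repeatedly delete from $U$ the vertex $v$ for which $d_U(v)$ is least, breaking ties by the ordering, and stop when all values $d_U(v)$ exceed $R$. Call the remaining set $\rho(U)$.

\begin{lemma}\label{roots}\
\begin{enumerate}
\item If $U$ is not critical, $a,b\in U$ and $a\to b\in E(G)$, then $\rho(U)=\rho(U-b)$.
\item If $v\notin U$ is near no vertex of $U$, then $\rho(U+v)=\rho(U)+v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In statement 2, the vertex $v$ is never deleted and affects no value which is at most $R$.

For statement 1, sort the values $d_U(v)$ as $d_1\le d_2\le\cdots$, with $d_i=\infty$ for $i>|U|$. We have $d_1=1=r_1$. As $U$ is not critical, there is a least $k$ with $d_{k+1}>r_{k+1}$, and $1\le k<z$. Let $A$ consist of the $k$ vertices with the smallest values, and put $L=r_{k+1}\le R$. Then $b\in A$ and $d_1+\dots+d_k\le L$.

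Give each $v\in A$ a parent $u\in U-v$ with $\dist(u,v)=d_U(v)$. Since $G$ is acyclic, following parents from a vertex of $A$ never repeats a vertex. So each vertex of $A$ can be reached from $U\setminus A$ by a path of length at most $L$. Therefore, whenever $U\setminus A\subseteq T\subseteq U$, we have $d_T(v)\le L$ for $v\in T\cap A$, while $d_T(v)\ge d_U(v)>L$ for $v\in U\setminus A$. Whether we start from $U$ or from $U-b$, the procedure deletes vertices of $A$ until it arrives at $U\setminus A$. From then on the two runs agree.
\end{proof}

We now work with real functions on $\{0,*,1\}^{V(G)}$, where $*$ stands for an unassigned vertex. Let $p_v$ be the indicator that coordinate $v$ equals $1$, and let $q_v$ be the indicator that it is not $0$. Thus $p_vq_v=p_v$. The products $p_Aq_Q=\prod_{v\in A}p_v\prod_{v\in Q}q_v$, for disjoint $A,Q\subseteq V(G)$, form a basis. Define a linear functional by
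\[
\lambda(p_Aq_Q)=\begin{cases}1&\text{if }\rho(A\cup Q)\cap A=\emptyset,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{design}
Let $g$ depend only on the coordinates in $U$.
\begin{enumerate}
\item If $U$ is not critical, $a,b\in U$ and $a\to b\in E(G)$, then $\lambda(q_a(1-p_b)g)=0$.
\item If $v\notin U$ is near no vertex of $U$, then $\lambda(p_vg)=\lambda((1-q_v)g)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 2 follows from the second part of Lemma \ref{roots} by expanding $g$ in the basis. For statement 1, expand $q_ag$ into products $p_Aq_Q$ with $a\in A\cup Q\subseteq U$. If $b\in A$, then $(1-p_b)p_Aq_Q=0$. Otherwise $(1-p_b)p_Aq_Q=p_Aq_Q-p_{A+b}q_{Q-b}$. Put $T=(A\cup Q)-b$. By Lemma \ref{roots}, $\rho(T+b)=\rho(T)$, and this set does not contain $b$. So $\lambda$ has the same value on the two products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reject}]
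For a partial cut $\beta$, let $\chi_\beta$ be the product of $p_v$ over those $v\in\dom\beta$ with $\beta(v)=1$ and of $1-q_v$ over those with $\beta(v)=0$. Put $\theta=q_s(1-p_t)$ and
\[
\Lambda(F)=\sum_{|\beta|\le D}\hat F(\beta)\,\lambda(\theta\chi_\beta).
\]
Since $\rho(\{s,t\})=\{s,t\}$, we have $\Lambda(F_{s'})=\lambda(\theta)=1$, whereas $\Lambda(F_{t'})=0$. It suffices to show that $\Lambda(h)=0$ when $h=F_{u'}-F_{v'}$ and the edge $u'v'$ has a label $e=a\to b$ in $E(G)$. By (C1), $h$ vanishes on the partial cuts satisfying $e$. In particular $h=0$ if $e$ is idle, so assume it is not.

Let $X=\{a,b\}\cap N$, which is not empty. Group the summands of $\Lambda(h)$ according to the restriction $\gamma$ of $\beta$ to $N\setminus X$. We show that each group contributes $0$.

Suppose first that $|\gamma|\ge D-1$. If $\beta$ is in this group and $\hat h(\beta)\ne0$, then $\dom\beta\in\cV$. This set is not bad, so one of its vertices is near no other vertex of $\dom\beta\cup\{s,t\}$. The second part of Lemma \ref{design} gives $\lambda(\theta\chi_\beta)=0$.

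Now suppose that $|\gamma|\le D-2$. The group contributes $\lambda(\theta\chi_\gamma h_\gamma)$, where
\[
h_\gamma=\sum_{\dom\delta\subseteq X}\hat h(\gamma\cup\delta)\chi_\delta.
\]
The function $h_\gamma$ depends only on the coordinates in $X$. Reading these coordinates as a partial cut $\delta$, its value is $\sum_{\kappa\subseteq\gamma}(-1)^{|\gamma|-|\kappa|}h(\kappa\cup\delta)$. So it vanishes when $\delta$ satisfies $e$. The factor $\theta$ takes care of the cases $a=s$ and $b=t$, and we obtain
\begin{equation}\label{factor}
\theta h_\gamma=q_a(1-p_b)\,\theta h_\gamma.
\end{equation}

Put $V=\dom\gamma\cup X$. If $V\notin\cV$, then all coefficients of $h_\gamma$ with $\dom\delta=X$ vanish. For $|X|=1$ this makes $h_\gamma$ constant, and hence zero. For $|X|=2$ it makes $h_\gamma$ a function of coordinate $a$ plus a function of coordinate $b$. Such a sum is zero if it vanishes both when coordinate $a$ is $0$ and when coordinate $b$ is $1$. So again $h_\gamma=0$.

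If $V\in\cV$, then $V$ is not bad. One possibility is that $V\cup\{s,t\}$ is not critical, and then the contribution is $0$ by \eqref{factor} and the first part of Lemma \ref{design}. The other is that some $v\in V$ is near no other vertex of $V\cup\{s,t\}$. Since $a$ and $b$ are near, $v\in\dom\gamma$, and the contribution is $0$ by the second part of that lemma.
\end{proof}

\subsection{Counting bad sets: The first lower bounds}\label{together}

A \emph{forest} on $V\subseteq N$ will mean an undirected graph on $V\cup\{s,t\}$ with no cycle and no path joining $s$ to $t$. We call its edges pairs.

\begin{lemma}\label{forest}
Let $V$ be bad and let $j=|V|$. There is a forest on $V$ consisting of $\lceil j/2\rceil$ near pairs. If $V\cup\{s,t\}$ is critical, there is a forest of $\max\{z,\lceil j/2\rceil\}$ near pairs whose $i$th pair has separation at most $r_i$, for each $i\le z$.
\end{lemma}

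\begin{proof}
A forest with fewer than $j/2$ pairs misses a vertex of $V$, and joining this vertex to a near vertex gives a larger forest. This proves the first assertion. For the second it is now enough to find the first $z$ pairs. Join each $v_i$ in the definition of criticality to a parent $u_i$ with $\dist(u_i,v_i)\le r_i$. Each vertex has at most one parent and $G$ is acyclic, so these pairs form rooted trees, and $s$ is a root. If $t$ were in the tree of $s$, we would have $\dist(s,t)\le r_1+\dots+r_z=2^{z-1}$.
\end{proof}

\begin{lemma}\label{probability}
Let $f_1,\dots,f_k$ be the pairs of a forest on $V$, where $|V|\le n/2$. Let $\Gamma_i$ be an undirected graph on $V(G)$ of maximum degree at most $m_i$. For a random permutation $\pi$ of $N$, the probability that $\pi(f_i)\in\Gamma_i$ for all $i$ is at most $\prod_i(2m_i/n)$. This remains true if we condition on $\pi(v)$ for one vertex $v$ whose tree contains neither $s$ nor $t$.
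\end{lemma}

\begin{proof}
Root the trees, using $s$, $t$ and $v$ as roots, and reveal $\pi$ from the roots downward. The image of each other vertex is uniform among at least $n/2$ vertices, of which at most $m_i$ are acceptable.
\end{proof}

If $|V|\le2z$, the number of forests on $V$ with $z$ pairs is at most
\begin{equation}\label{forestcount}
\binom{(z+1)(2z+1)}{z}\le(17z)^z.
\end{equation}
Note also that $V$ is bad for $\pi^{-1}(G)$ exactly when $\pi(V)$ is bad for $G$.

\begin{proof}[Proof of statement 1 of Theorem \ref{main}]
Put $x=n/m$ and $D=2z$. We may assume that $x\ge4z$ and $S\le x^z$, since otherwise there is nothing to prove. Corollary \ref{approximator} gives an approximator with $K=O(z\lg x)$. By Lemma \ref{forest}, every bad set carries a forest of $z$ near pairs. By Lemma \ref{probability} and \eqref{forestcount}, each member of $\cV$ is bad for a random permutation of $G$ with probability at most $(34z/x)^z$. By Theorem \ref{reject}, the fraction of permutations accepted is at most
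\[
2S(4K)^{2z}(34z/x)^z=S\cdot\bigl(O(z^3\lg^2x)/x\bigr)^z.
\]
The bound follows, as this fraction is at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
We may assume that $S\le B$. Put $D=2\lceil\lg B\rceil+1$, take an approximator with $K=O(D\lg D)$, and let $M=96K^2D^2=O(D^5)$. Let $y\le z$ be the largest index with $m_y\le n/(2M)$. If there is none, then $B\le(2M)^z$ and the theorem is trivial. Otherwise
\[
B_y:=\prod_{i\le y}(n/m_i)\ge B/(2M)^{z-y},
\]
and $D\le n/2$. We apply Theorem \ref{reject} with $y$ in place of $z$. Put $\delta=m_y/n$, so that $M\delta\le\frac12$.

Fix $j$ with $1\le j\le D$, and let $k\ge j/2$. There are at most $S(16K^2)^k$ members of $\cV$ of size $j$, and for each of them at most $(3D^2)^k$ sequences of $k$ pairs. Take $k=\max\{y,\lceil j/2\rceil\}$. By Lemmas \ref{forest} and \ref{probability}, the expected number of bad members $V$ of size $j$ with $V\cup\{s,t\}$ critical is at most
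\[
S(48K^2D^2)^k\cdot2^k\delta^{k-y}/B_y=SM^y(M\delta)^{k-y}/B_y\le SM^y/B_y.
\]
The other bad members have size $j\in\{D-1,D\}$. Taking $k=\lceil j/2\rceil\ge\lg B$, their expected number for each such $j$ is at most $S(M\delta)^k\le S/B$. So the fraction of permutations accepted is at most $S(D+2)(2M)^z/B$, and the theorem follows.
\end{proof}

\subsection{Gaining a factor of $m$}

To refute a network which is supposed to accept every permutation, we need only one rejected permutation. We find it with the local lemma. The obstacle is that a few vertices may lie in most members of $\cV$, so we first turn such vertices into constants.

For a partial cut $\zeta$, let $G'|_\zeta$ be obtained by replacing, in every label, the vertices with value $1$ by $s$ and those with value $0$ by $t$. This is a sound network for inputs on the remaining vertices.

\begin{lemma}\label{regular}
For every $m\ge1$ there are a partial cut $\zeta$ of size at most $m$ and a $K$-approximator of $G'|_\zeta$, with $K=O(\lg(nS)+D\lg(2D))$, such that each vertex occurs in terms of at most $\Delta=8SD(3K)^D/m$ of the functions $F_{v'}$.
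\end{lemma}

\begin{proof}
Put $\eta=2^{-D-2}/(n+1)$. Close the initial system of Corollary \ref{approximator} using Lemma \ref{close} with this $\eta$. As long as some vertex $v$ occurs in terms of more than $\Delta$ functions, carry out a stage as follows. Give $v$ a random value $\xi$ and add it to $\zeta$. In every function, discard the terms which give $v$ the other value and delete $v$ from the rest. Then apply Lemma \ref{close} to the resulting system for the restricted network.

The substitution does not increase the expected fraction of unsafe cuts, and there are at most $n+1$ closures. So the final expected fraction is at most $2^{-D-2}$. With probability at least $\frac34$ it is less than $2^{-D}$, and then $F_{t'}\equiv0$.

It remains to bound $|\zeta|$. Fix $v'$. Call a term of $F_{v'}$ new if it is present after the first closure, or if it is present after a stage and was not present before that stage. Let $T_j$ be the expected total number of new terms of size $j$. We claim that
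\begin{equation}\label{births}
T_j\le K^j+2\sum_{i<j}K^{j-i}T_i.
\end{equation}
At most $K^j$ terms of size $j$ are present at the end, so we need only count the terms which disappear. Suppose that $\alpha$ disappears in a stage and does not give $v$ the value $1-\xi$. Then $\alpha$ properly contains a term $\gamma$ of the next function. This $\gamma$ is new, and $\alpha\setminus\gamma$ was a completion of $\gamma$ before the stage. By (C3), each new term of size $i$ accounts for at most $K^{j-i}$ such $\alpha$ of size $j$. The expected number of terms which give $v$ the value $1-\xi$ equals the expected number which give it the value $\xi$, and the latter have just been counted. This proves \eqref{births}.

By induction $T_j\le(3K)^j$. So the expected number of vertices which ever occur in a term of $F_{v'}$ is at most $2D(3K)^D$. Each vertex of $\dom\zeta$ is counted for more than $\Delta$ choices of $v'$. Hence the expectation of $|\zeta|$ is at most $2SD(3K)^D/\Delta=m/4$, and $|\zeta|\le m$ with probability at least $\frac34$. Some outcome has both of the required properties.
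\end{proof}

We use the following form of the local lemma \cite{erdosspencer,luszekely}.

\begin{theorem}\label{lll}
Let $\pi$ be a random bijection between two finite sets, and let $\mathcal M$ be a family of nonempty partial bijections of size at most $D$. Define the load of an element of either set to be the sum of $\Pr[M\subseteq\pi]$ over those $M\in\mathcal M$ which involve it. If every load is at most $1/(8D)$, then some $\pi$ contains no member of $\mathcal M$.
\end{theorem}

Indeed, by \cite{luszekely}, joining two members when they share an element gives a negative dependency graph. The probabilities in each neighborhood sum to at most $\frac14$, so the lopsided local lemma applies with weights $2\Pr[M\subseteq\pi]$.

\begin{proof}[Proof of statement 2 of Theorem \ref{main}]
We may assume that $n\ge8z$ and $S\le n^z$. Apply Lemma \ref{regular} with $D=2z$, so that $K=O(z\lg n)$.

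We first find room for $\zeta$ in $G$. Let $Y$ be the set of vertices of $N$ outside the balls of radius $2^{z-1}$ about $s$ and $t$. Then $|Y|\ge n-2m\ge|\zeta|$. In a topological ordering of $G$, let $P_0$ be the first $|\zeta^{-1}(0)|$ vertices of $Y$, and let $P_1$ be the last $|\zeta^{-1}(1)|$. Form $G^+$ by merging $P_1$ into $s$ and $P_0$ into $t$. Apart from idle edges, $G^+$ is acyclic.

There is no path from $P_1$ to $P_0$, and the distances from $s$ to $P_0$ and from $P_1$ to $t$ exceed $2^{z-1}$. So the distance from $s$ to $t$ in $G^+$ exceeds $2^{z-1}$. A descendant of $P_1$ lies in $P_1$ or outside $Y$, and an ancestor of $P_0$ lies in $P_0$ or outside $Y$. So the balls of radius $R$ about $s$ and $t$ in $G^+$ have at most $2m$ vertices. The other balls have not grown in size. Also, the set $N^+=N\setminus(P_0\cup P_1)$ has at least $n/2$ vertices.

Let $\pi$ be a random bijection from $N\setminus\dom\zeta$ to $N^+$. Let $\mathcal M$ consist of all bijections from a member of $\cV$ to a set which is bad for $G^+$. Put $P=(17z)^z(8m/n)^z$. As before, $\pi(V)$ is bad with probability at most $P$ for each $V\in\cV$. By Lemmas \ref{coefficients} and \ref{regular}, a vertex of $N\setminus\dom\zeta$ lies in at most $2\Delta(4K)^D$ members of $\cV$. Its load is therefore at most
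\begin{equation}\label{load}
2\Delta(4K)^DP=16SD(12K^2)^DP/m.
\end{equation}

Now consider the load of a vertex $u\in N^+$. Fix $V\in\cV$, a vertex $v\in V$, and a forest of $z$ pairs on $V$. The probability that $\pi(v)=u$ is at most $2/n$. Deleting at most one pair separates $v$ from $s$ and $t$. So by Lemma \ref{probability}, the conditional probability that all pairs are mapped to near pairs is at most $(8m/n)^{z-1}$. The load of $u$ is at most $|\cV|DP/(4m)$, which is less than \eqref{load}.

Suppose that \eqref{load} is at most $1/(8D)$. By Theorems \ref{lll} and \ref{reject}, $G'|_\zeta$ rejects $\pi^{-1}(G^+)$ for some $\pi$. Extend $\pi$ by mapping $\zeta^{-1}(0)$ to $P_0$ and $\zeta^{-1}(1)$ to $P_1$. Then $G'$ rejects $\pi^{-1}(G)$. So a network accepting every permutation has
\[
S>\frac{m}{128D^2(12K^2)^DP}=m\left(\frac{n/m}{O(z^5\lg^4n)}\right)^z.\qedhere
\]
\end{proof}

\subsection{Input graphs with cycles}

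We now prove Theorem \ref{cyclic}. Put $D=2z$ and take an approximator from Corollary \ref{approximator}. In this subsection $u$ and $v$ are \emph{near} if $\min\{\peb(u,v),\peb(v,u)\}\le2z$. In place of $\rho$ we use the knowledge sets of \cite{potechin}.

\begin{definition}
A knowledge set $H$ is a set of non-idle possible edges, without loops, such that $u\to v\in H$ whenever $u\ne v$ and $H$ has a path from $u$ to $v$. It is consistent if $s\to t\notin H$. We write $V(H)$ for the set of vertices of $N$ which meet an edge of $H$, and $H\vee e$ for the least knowledge set containing $H$ and the non-idle edge $e$.
\end{definition}

For consistent $H$ with $|V(H)|\le D$, let $\Phi_{v'}(H)$ be the minimum of $F_{v'}(\alpha)$ over the partial cuts $\alpha$ with domain $V(H)$ which satisfy every edge of $H$. Such partial cuts exist, so $\Phi_{s'}\equiv1$ and $\Phi_{t'}\equiv0$. By (C2) and monotonicity, the minimum is unchanged if we replace the domain by any superset of size at most $D$. For a function $\Phi$ on these knowledge sets, define $\hat\Phi$ by $\Phi(H)=\sum_{I\subseteq H}\hat\Phi(I)$, where $I$ ranges over knowledge sets.

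Let $\cV^*$ be the family of sets of size at most $D$ which are unions of domains of terms of a single $F_{v'}$.

\begin{lemma}\label{knowledgesupport}
We have $|\cV^*|\le2S(2\cdot3^DK)^D$. If $\hat\Phi_{v'}(H)\ne0$, then $V(H)\in\cV^*$.
\end{lemma}

\begin{proof}
Build a union of size $j$ one term at a time, with each term adding at least one vertex. There are at most $2^j$ choices for the numbers of vertices added. A term adding $i$ vertices has at most $3^D$ possible restrictions $\gamma$ to the current union, and the rest of it is one of at most $K^i$ completions of $\gamma$. This gives the count.

Let $U$ be the union of those domains of terms of $F_{v'}$ which lie in $V(H)$. If $\alpha$ has domain $V(H)$, then $F_{v'}(\alpha)=F_{v'}(\alpha|_U)$. For a knowledge set $I\subseteq H$, let $I|_U$ be its restriction to $U\cup\{s,t\}$. Any partial cut on $U$ which satisfies $I|_U$ extends to one on $V(H)$ which satisfies $I$: give a new vertex the value $1$ exactly when $I$ has an edge to it from a vertex of $U+s$ with value $1$. It follows that $\Phi_{v'}(I)=\Phi_{v'}(I|_U)$ for all $I\subseteq H$. By the uniqueness of M\"obius inversion, $\hat\Phi_{v'}(I)=0$ unless $V(I)\subseteq U$. Now take $I=H$.
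\end{proof}

\begin{lemma}\label{fiber}
Given $J$ and $e$, at most one knowledge set $H$ with $H\vee e=J$ has $V(H)\ne V(J)$.
\end{lemma}

\begin{proof}
Let $e=a\to b$. Such an $H$ misses one of $a,b$ which lies in $N$. If it misses $a$, then no edge of $J$ enters $a$, and $H$ is $J$ without the edges leaving $a$. If it misses $b$, then no edge of $J$ leaves $b$, and $H$ is $J$ without the edges entering $b$. If both cases occur, then $e$ is the only edge of $J$ leaving $a$ and the only one entering $b$, so both give $J-e$.
\end{proof}

A \emph{play} is a sequence of knowledge sets starting from $\emptyset$ in which any two consecutive sets are $H$ and $H\vee e$, in either order, for some $e\in E(G)$. The next proof uses the correspondence between reversible pebbling and polynomial identities from \cite{gadgets,tradeoffs}.

\begin{lemma}\label{pebbling}
If $H_0,\dots,H_k$ is a play and $u\to v\in H_k$, then the pebble game from $u$ to $v$ can be won so that at all times the pebbles outside $\{u,v\}$ lie in one of the sets $V(H_i)$.
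\end{lemma}

\begin{proof}
Suppose not. Take Boolean variables $y_a$ for $a\in N\setminus\{u,v\}$. Put $y_u=1$ and $y_v=0$, put $y_s=0$ if $u\ne s$, and put $y_t=1$ if $v\ne t$. Define a linear functional $\mu$ on multilinear polynomials by setting $\mu(y_A)=1$ if the position $A$ can be reached through positions of the permitted kind, and $\mu(y_A)=0$ otherwise. Let $f_H=\prod_{a\to b\in H}(1-y_a(1-y_b))$, reduced to multilinear form.

For a step of the play with $e=a\to b$, we have $f_H-f_{H\vee e}=f_Hy_a(1-y_b)$, and only variables in $V(H\vee e)$ occur. If $b\ne v$, this is a linear combination of differences $y_A-y_{A+b}$ with $a\in A+u$. Each of these is a legal move, so $\mu$ vanishes on it. If $b=v$, it is a combination of monomials $y_A$ with $a\in A+u$. These positions cannot be reached, since the next move would win. Thus $\mu(f_{H_k})=\mu(f_\emptyset)=1$. But $f_{H_k}=0$, a contradiction.
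\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
We claim that $G'$ rejects $G$ if no member of $\cV^*$ carries a forest of $z$ near pairs. Let $Z=\{v\in N:\peb(s,v)<z\}$. Call $V$ small if $|V|\le2z-2$ and $|V\cap Z|<z$. Let $\cH$ be the family of knowledge sets which can be reached by plays through consistent sets $H$ with $V(H)$ small.

Let $H\in\cH$, let $e\in E(G)$ be non-idle, and put $J=H\vee e$. Then $|V(J)|\le D$, and by Lemma \ref{pebbling} the ends of every edge of $J$ are near. Moreover, $J$ is consistent. Otherwise both ends of $e$ lie in $V(H)\cup\{s,t\}$, so $V(J)=V(H)$, and Lemma \ref{pebbling} gives a win from $s$ to $t$ through small positions. Since $\peb(s,t)\ge z$, there is a first position with $z$ pebbles in $N$. All of them lie in $Z$, so this position is not small, a contradiction.

Put $\Lambda(\Phi)=\sum_{H\in\cH}\hat\Phi(H)$. Then $\Lambda(\Phi_{s'})=1$ and $\Lambda(\Phi_{t'})=0$. Let the edge $u'v'$ have a label $e\in E(G)$, and put $h=\Phi_{u'}-\Phi_{v'}$. We show that $\Lambda(h)=0$. If $e$ is idle, then $h=0$. Otherwise (C1) gives $h(J)=0$ whenever $e\in J$, and induction on $J$ under inclusion yields
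\begin{equation}\label{fibersum}
\sum_{H:\,H\vee e=J}\hat h(H)=0.
\end{equation}

Group the members $H$ of $\cH$ according to $J=H\vee e$. If $V(J)$ is small, then every $H$ in \eqref{fibersum} belongs to $\cH$, so the group contributes $0$. If $V(J)$ is not small, it carries a forest of $z$ near pairs. Indeed, either it has $z$ vertices in $Z$, which we join to $s$, or it has at least $2z-1$ vertices, and we argue as in Lemma \ref{forest}. So $V(J)\notin\cV^*$. By Lemmas \ref{knowledgesupport} and \ref{fiber}, at most one summand of \eqref{fibersum} is nonzero, and hence all of them vanish. This proves the claim.

Put $x=n/m$. We may assume that $x\ge4z$ and $S\le x^z$, so that $K=O(z\lg x)$. By the claim, Lemma \ref{probability} and \eqref{forestcount}, the fraction of permutations accepted is at most $2S(2\cdot9^zK)^{2z}(34z/x)^z$. The theorem follows.
\end{proof}

\section{Upper bounds: Sampling the midpoints}\label{upper}

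We now show that the lower bounds for acyclic graphs are attained. The construction is Savitch's recursion with fewer candidate midpoints at the higher levels. Savings of this kind were first obtained for this problem by Volkov \cite{volkov}. We give a short randomized version which also covers thick paths.

A monotone formula with $L$ leaves gives a series-parallel switching network of size at most $L$, so it is enough to construct formulas.

\begin{definition}
For $l\ge2$ and $(l-1)w\le n$, the graph $P(l,w)$ has layers $L_0,\dots,L_l$, where $L_0=\{s\}$, $L_l=\{t\}$, and the other layers have $w$ vertices each. It has all edges from each layer to the next, and its remaining vertices are isolated.
\end{definition}

\begin{theorem}\label{formula}
Let $n\ge2$, let $z$ be the least integer with $l\le\frac34 2^z$, and put $B=\prod_{i=1}^z\frac{n}{2^iw}$. There is a sound monotone formula with at most $(40z^2)^zB$ leaves which accepts at least half of the permutations of $P(l,w)$. There is one with at most $lw\lg n\cdot(40z^2)^zB$ leaves which accepts all of them. In each case the depth is at most the logarithm of the stated bound plus $O(z)$.
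\end{theorem}

\begin{proof}
Put $\ell_0=1$, $g_i=\lceil\ell_{i-1}/(2z)\rceil$ and $\ell_i=2\ell_{i-1}-g_i+1$. Then $\ell_i\ge2(1-\frac1{4z})\ell_{i-1}$. So for $i\le z$ we have $\ell_i\ge\frac342^i$ and $g_i\ge2^i/(6z)$. Let $N_i$ be a random subset of $N$ of size $n_i=\min\{n,\lceil2zn/(g_iw)\rceil\}$. Let $\phi_0(u,v)$ be the variable for the edge $u\to v$, and define
\[
\phi_i(u,v)=\phi_{i-1}(u,v)\vee\bigvee_{a\in N_i\setminus\{u,v\}}\bigl(\phi_{i-1}(u,a)\wedge\phi_{i-1}(a,v)\bigr).
\]
The formula $\phi_z(s,t)$ is sound. It has at most $\prod_i(2n_i+1)$ leaves and depth at most $\sum_i(\lg(n_i+1)+2)$. The choice of $z$ gives $n/w\ge l/2>\frac3{16}2^z$. Hence $2n_i+1\le24z^2n/(2^iw)+3\le40z^2n/(2^iw)$, as required.

Fix a permutation of $P(l,w)$. The set $N_i$ misses a given run of $g_i$ consecutive inner layers with probability at most $e^{-2z}$. Since $z2^ze^{-2z}<\frac12$, with probability more than $\frac12$ every $N_i$ meets every such run. We claim that then $\phi_i(u,v)$ is true whenever $v$ is $d$ layers after $u$ and $1\le d\le\ell_i$. For $d\le\ell_{i-1}$ this holds by induction. Otherwise, the layers between $u$ and $v$ which are within $\ell_{i-1}$ of both form a run of length $2\ell_{i-1}-d+1\ge g_i$, and $N_i$ supplies a midpoint. This proves the claim, and in particular $\phi_z(s,t)$ is true.

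By averaging, some choice of the sets $N_i$ works for half of the permutations. There are at most $n^{(l-1)w}$ distinct permuted graphs, so the disjunction of $\lfloor(l-1)w\lg n\rfloor+1$ independent copies accepts all of them with positive probability.
\end{proof}

\begin{proof}[Proof of statement 3 of Theorem \ref{main}]
Take $G=P(2^{z-1}+1,\lfloor m/2^z\rfloor)$. Every ball of finite radius has at most $m/2+1\le m$ vertices. Theorem \ref{formula} applies with the same $z$ and gives both upper bounds.
\end{proof}

\begin{remark}
The balls of radius $r_i$ in $P(l,w)$ have at most $2^iw$ vertices. So for $l=2^{z-1}+1$ with $z\ge2$, Theorems \ref{profile} and \ref{formula} have the same value of $B$. Thus Theorem \ref{profile} is sharp on these graphs up to a factor of $(z\lg B)^{O(z)}$, even when $z$ grows with $n$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{stconn}]
The depth is at least the logarithm of the formula size, which is at least the logarithm of the network size. For the lower bound, apply Theorem \ref{profile} to $P(l,1)$ with $z=\lceil\lg l\rceil$ and $m_i=2^i$. Then $\lg B=z\lg n-z(z+1)/2\ge1$, and the logarithm of the network size is at least $z\lg n-z^2/2-O(z\lg\lg n)$.

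For the upper bound, take the disjunction of the variable $s\to t$ and the formulas of Theorem \ref{formula} which accept all permutations of $P(k,1)$, for $2\le k\le l$. Its depth is at most the maximum of $z\lg n-z^2/2+O(\lg n+z\lg z)$ over $z\le\lg l+O(1)$. The function $z\lg n-z^2/2$ is increasing for $z\le\lg n$, and in our range it changes by $O(\lg n)$ when $z$ changes by $O(1)$. So both bounds have the stated form. Directed connectivity is the case $l=n+1$.
\end{proof}

\section{Conclusion}

For the acyclic graphs considered in \cite{improved}, the correct exponent of $n/m$ is $z$. For fixed $z$, and up to logarithmic factors, the easiest such graphs cost $(n/m)^z$ for half of the permutations. They cost $m(n/m)^z$ for all of the permutations, provided that the radius in the hypothesis is doubled at $s$ and $t$. The monotone space complexity of directed connectivity, measured by switching networks, is $(\frac12+o(1))\lg^2n$.

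Several questions remain. We have not removed the logarithmic factors, so for fixed $z$ and $m$ we prove $m(G)=\Omega(n^z/\lg^{2z}n)$ rather than $\Omega(n^z)$. We do not know whether the doubled radius is needed for the extra factor of $m$. Finally, our bounds say little when the balls contain most of the vertices. The upper bounds of \cite{improved} show that such graphs can be much easier, and a formula for $m(G)$ which holds for every graph is still unknown.

\end{document}
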